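\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Exact Asymptotics for Minimax Rate-Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic minimax redundancy of variable-rate codes that meet a distortion constraint almost surely, for memoryless sources with source and reconstruction alphabets of sizes $J$ and $K$. For every class of sources and uniformly bounded distortion measures, $\sqrt n$ times the redundancy converges, and we give a single-letter formula for the limit. If the distortion measure and level are unrestricted and known only to the encoder, the redundancy is $\kappa_m/\sqrt{2\pi n}+O(\ln n/n)$, where $m=\min(J,K)$ and $\kappa_m=\max_q\sqrt{q(1-q)}\ln((m-1)/q)$. We also find the minimax redundancy with respect to the expected empirical rate-distortion function, which Mahmood and Wagner bounded by $O(n^{-5/8}\ln n)$ for uniformly bounded distortion measures. At every nontrivial distortion level it equals $(M/2+1)\ln n/n+O(1/n)$ for prefix codes and $(M/2)\ln n/n+O(1/n)$ for non-prefix codes, where $M=\min(J+1,K)$. The proofs use a uniform estimate for distortion balls, sphere packing under a random distortion measure, and the stability of the dual rate-distortion problem.
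\end{abstract}

\section{Introduction}

Suppose that an i.i.d.\ source $X^n$ with distribution $p$ on $J$ letters is to be reproduced on an alphabet of $K$ letters. A variable-rate code is \emph{$d$-semifaithful} for a single-letter distortion measure $\rho$ if it reproduces every source sequence with distortion at most $d$. Its \emph{redundancy} is its expected rate minus the rate-distortion function $R(p,d,\rho)$. For known $p$ and $\rho$, and under regularity conditions, Zhang, Yang and Wei \cite{zyw} placed the optimal redundancy of prefix codes asymptotically between $\frac12\ln n/n$ and $\ln n/n$. Sriramu and Wagner \cite{sw} showed that $\frac12$ is the right coefficient for symmetric problems. Fan \cite{fan} recently showed that, at positive rate, the coefficient is $\frac12$ if the $d$-tilted information is constant and $1$ otherwise.

When $p$ is unknown, a \emph{weakly universal} code has vanishing redundancy for each $p$ separately. Redundancies of order $\ln n/n$ were obtained by Yu and Speed \cite{ys}, Ishii and Yamamoto \cite{iy}, and Yang and Zhang \cite{yz3}. The last work gives, under regularity conditions, an achievable coefficient of $K/2+1$ and a converse of $K/2$. Mahmood and Wagner \cite{mw1} attained $K/2+1$ in the \emph{universal distortion} setting, where $\rho$ is an input to the encoder and is unknown to the decoder. In that setting Merhav \cite{merhav} obtained $K/2+2+\epsilon$ for individual sequences, relative to the empirical rate-distortion function. His estimate is not uniform in the sequence or in $\rho$.

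\emph{Strong}, or minimax, universality asks for uniform bounds, and was studied by Mahmood and Wagner in \cite{mw}. Let $T$ be the type of $X^n$. Their main results \cite[Thms.~1--4]{mw} give codes whose expected rate exceeds $\E_p[R(T,d,\rho)]$ by $O(n^{-5/8}\ln n)$, uniformly over $p$ and over $\rho\le\rho_{\max}$. They deduce that the minimax redundancy over $p$ and $\rho$ tends to zero, without a rate. For fixed $\rho$ they prove the bound $O(\ln^{3/2}n/\sqrt n)$, and for binary Hamming distortion a lower bound $\Omega(1/\sqrt n)$. We know of no later improvement of these bounds.

In this paper we replace each of them by an exact asymptotic expression. Put
\begin{equation}
m=\min(J,K),\qquad M=\min(J+1,K).
\end{equation}
Relative to $\E_p[R(T,d,\rho)]$, the minimax redundancy of prefix codes is
\begin{equation}
\Big(\frac M2+1\Big)\frac{\ln n}{n}+O\Big(\frac1n\Big)
\end{equation}
(Theorems \ref{t1} and \ref{t2}), and dropping the prefix constraint saves exactly $\ln n/n$. Relative to $R(p,d,\rho)$, we find the constant in front of $1/\sqrt n$ for every class of sources and uniformly bounded distortion measures (Theorem \ref{t3}). We then remove the bound on $\rho$ and let $d$ be an input to the encoder as well. The minimax redundancy is then
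\begin{equation}\label{kappam}
\frac{\kappa_m}{\sqrt{2\pi n}}+O\Big(\frac{\ln n}{n}\Big),\qquad \kappa_m=\max_{0<q<1}\sqrt{q(1-q)}\,\ln\frac{m-1}{q}
\end{equation}
(Theorem \ref{t4}). Finally, we classify the order of the redundancy for every fixed $\rho$ and $d$ (Theorem \ref{t5}). Table \ref{tab} compares these results with \cite{mw}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Universality over & Redundancy w.r.t. & Upper bound in \cite{mw} & This paper (upper and lower bound)\\ \hline
$p$, bounded $\rho$ & $\E_p[R(T,d,\rho)]$ & $O(n^{-5/8}\ln n)$ & $(M/2+1)\ln n/n+O(1/n)$\\ \hline
$p$ & $R(p,d,\rho)$ & $O(\ln^{3/2}n/\sqrt n)$ & $(\max_p\kappa(p,\rho,d)+o(1))/\sqrt{2\pi n}$\\ \hline
$p$, bounded $\rho$ & $R(p,d,\rho)$ & $o(1)$ & $(\max_{p,\rho}\kappa(p,\rho,d)+o(1))/\sqrt{2\pi n}$\\ \hline
$p$, all $\rho$, all $d$ & $R(p,d,\rho)$ & none & $\kappa_m/\sqrt{2\pi n}+O(\ln n/n)$\\ \hline
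\end{tabular}
\caption{Minimax redundancy of prefix codes. The function $\kappa$ is defined in Section \ref{sec:main}.}
\label{tab}
\end{table}

Several ingredients come from earlier work. From \cite{mw} we take the comparison with $\E_p[R(T,d,\rho)]$, the normalized maximum-likelihood codebook, the tilting of the ball probability, and the observation that the $1/\sqrt n$ term comes from sources at the edge of the zero-rate region. Grids of distortion measures appear in \cite{mw1,merhav}, the code for the codeword index in \cite{merhav}, and the $n^{-1/2}$ prefactor for distortion balls in \cite{yz99}. Our converse averages over a prior, as is usual in universal coding. Like the known-source converses of Fan \cite{fan} and Tan \cite{tan}, it tracks the distortion and the empirical rate together. Gaussian suprema over dual optimizers describe the pointwise limits of empirical optimal values in general \cite{shapiro}; here we need a bound that is uniform in $p$, $\rho$ and $d$.

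Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} states the results. Section \ref{sec:lag} reviews the dual problem, and Section \ref{sec:ball} gives the lemmas on distortion balls. Sections \ref{sec:p1} and \ref{sec:p2} prove Theorems \ref{t1} and \ref{t2}. Section \ref{sec:bias} studies $\E_p[R(T,d,\rho)]-R(p,d,\rho)$, and Sections \ref{sec:p34} and \ref{sec:p5} prove the remaining theorems. The longer proofs of lemmas are in the appendices.

\section{Preliminaries}\label{sec:prelim}

The alphabets are $A=\{1,\dots,J\}$ and $B=\{1,\dots,K\}$, with $J,K\ge2$. Information is measured in nats, and $n\ge2$. We write $\mathcal P(A)$ for the set of distributions on $A$, $\ip{x}{f}=\sum_jx_jf_j$, and $\sigma_p(f)$ for the standard deviation of $f$ under $p$. The type class $T_A^n(t)$ of an $n$-type $t$ has at least $(n+1)^{-J}e^{nH(t)}$ elements. Given $T=t$, the source is uniform on this class. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $n$, $p$ or $t$.

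Let $\D_\infty$ be the set of all $\rho:A\times B\to[0,\infty)$ with a zero in every row, which is the normalization of \cite{mw}. Let $\D$ be the subset on which $\rho\le\rho_{\max}$. We write $\rho^k=\rho(\cdot,k)$ for the $k$th column, and $\rho_n(x^n,y^n)=\frac1n\sum_i\rho(x_i,y_i)$. For $d>0$, $R(p,d,\rho)$ is the least mutual information $I(\pi)$ of a distribution $\pi$ on $A\times B$ with first marginal $p$ and $\E_\pi\rho\le d$. It vanishes exactly when $d$ is at least
\[
d_0(p)=\min_k\ip{p}{\rho^k}.
\]

A code consists of an encoder, which maps $x^n$ and the inputs $(\rho,d)$ to a binary string, and a decoder, which maps the string alone to a sequence $y^n$. We require $\rho_n(x^n,y^n)\le d$ for every $x^n$ and every admissible input. Keeping only the shortest string for each $y^n$ gives a code of the form used in \cite{mw}. A \emph{prefix} code uses a prefix-free set of strings, and a \emph{non-prefix} code is unconstrained. A random code is drawn independently of the source and is known at both ends. We denote by $L$ the length of the string in nats, that is, $\ln 2$ times its number of bits. There are at most $2e^z$ strings of length at most $z$ nats.

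For a class $\mathcal K$ of triples $(p,\rho,d)$, the minimax redundancy is
\[
\mathcal R_n(\mathcal K)=\inf_{\text{codes}}\ \sup_{(p,\rho,d)\in\mathcal K}\Big[\frac1n\E_p[L]-R(p,d,\rho)\Big],
\]
where the admissible inputs are the pairs $(\rho,d)$ that occur in $\mathcal K$.

We use two forms of the Berry--Esseen theorem. Let $S$ be a sum of independent centered random variables, each at most $b$ in absolute value, with $\var S=s^2>0$. Let $Z$ be standard normal. Then, by \cite{shev} and \cite{gold} respectively,
\begin{align}
\sup_z|\PP(S\le z)-\PP(sZ\le z)|&\le b/s,\label{be}\\
\int|\PP(S\le z)-\PP(sZ\le z)|\,dz&\le b.\label{be1}
\end{align}
The second bound says that $\E|S-sZ|\le b$ under the quantile coupling.

\section{Main Results}\label{sec:main}

The first two theorems give the optimal form of \cite[Thms.~1--4]{mw}. In both, $d$ is fixed, every $\rho\in\D$ is admissible, $C$ depends only on $J$, $K$ and $d/\rho_{\max}$, and
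\[
\alpha=\begin{cases}M/2+1&\text{for prefix codes},\\ M/2&\text{for non-prefix codes}.\end{cases}
\]

\begin{theorem}\label{t1}
Fix $d>0$. For all sufficiently large $n$ there are a deterministic prefix code and a deterministic non-prefix code such that, for all $n$-types $t$ and all $\rho\in\D$,
\[
\E[L\mid T=t]\le nR(t,d,\rho)+\alpha\ln n+C .
\]
\end{theorem}

\begin{theorem}\label{t2}
Fix $0<d<(1-1/m)\rho_{\max}$. Every code, deterministic or random, satisfies
\[
\sup_{p\in\mathcal P(A),\,\rho\in\D}\big[\E_p[L]-n\E_p[R(T,d,\rho)]\big]\ge\alpha\ln n-C .
\]
\end{theorem}

\textit{Proof:} See Sections \ref{sec:p1} and \ref{sec:p2}.

\textbf{Proof outline:} The coefficient has three parts. The decoder must learn an output distribution with $M$ atoms, which costs $\frac{M-1}2\ln n$. Hitting a distortion ball costs $\frac12\ln n$. A prefix code must also convey its own length, which costs $\ln n$. The converse shows that all three costs are incurred together when $\rho$ is a randomly scaled Hamming distortion, with an erasure letter added if $K>J$.

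\begin{corollary}
For $0<d<(1-1/m)\rho_{\max}$, with or without common randomness,
\[
\inf_{\text{codes}}\ \sup_{p\in\mathcal P(A),\,\rho\in\D}\Big[\frac1n\E_p[L]-\E_p[R(T,d,\rho)]\Big]=\alpha\,\frac{\ln n}n+O\Big(\frac1n\Big).
\]
\end{corollary}

No interesting $d$ is excluded. The zero sets of at most $m$ columns cover $A$, so $d_0(t)\le(1-1/m)\rho_{\max}$ for all $t$ and all $\rho\in\D$. From that level on, the $K$ constant sequences form a valid codebook.

We turn to the redundancy with respect to $R(p,d,\rho)$. Call a pair $(k,\lambda)\in B\times[0,\infty)$ \emph{critical} for $(p,\rho,d)$ if
\begin{equation}\label{crit}
\ip{p}{\rho^k}=d\qquad\text{and}\qquad\sum_jp_je^{\lambda(\rho(j,k)-\rho(j,l))}\le1\quad\text{for all }l\in B .
\end{equation}
Let $\kappa(p,\rho,d)$ be the maximum of $\lambda\,\sigma_p(\rho^k)$ over critical pairs, or zero if there are none. By Jensen's inequality, $\kappa$ can be positive only when $d=d_0(p)$.

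Theorems \ref{t3} and \ref{t4} hold for prefix and non-prefix codes, deterministic or random. They also hold with the infimum and supremum in $\mathcal R_n$ interchanged, so universality does not affect the leading term.

\begin{theorem}\label{t3}
Fix $d>0$. Let $\mathcal K$ be any nonempty subset of $\mathcal P(A)\times\D\times\{d\}$, and let $\overline{\mathcal K}$ be its closure. Then
\[
\lim_{n\to\infty}\sqrt{2\pi n}\;\mathcal R_n(\mathcal K)=\max_{\overline{\mathcal K}}\kappa(p,\rho,d).
\]
\end{theorem}

\begin{theorem}\label{t4}
With $\kappa_m$ as in \eqref{kappam}, and $C$ depending only on $J$ and $K$,
\[
\Big|\mathcal R_n\big(\mathcal P(A)\times\D_\infty\times(0,\infty)\big)-\frac{\kappa_m}{\sqrt{2\pi n}}\Big|\le C\,\frac{\ln n}{n}.
\]
\end{theorem}

\textit{Proof:} See Section \ref{sec:p34}.

\textbf{Proof outline:} Up to $O(\ln n/n)$, the redundancy is the worst-case bias of $R(T,d,\rho)$ as an estimate of $R(p,d,\rho)$. The nearly optimal solutions of the dual problem lie close to a line segment. The bias is therefore governed by the positive part of a single Gaussian variable, whose standard deviation is the length of that segment divided by $\sqrt n$.

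For a binary source, $\kappa_2/\sqrt{2\pi}\approx0.276$. As another example, let $J=K=m$, $\rho(j,k)=\rho_{\max}\one(j\ne k)$ and $\delta=d/\rho_{\max}<1-1/m$. For $\lambda>0$, \eqref{crit} says that $p_k=1-\delta$ and that $p_le^{\lambda\rho_{\max}}\le p_k$ for $l\ne k$. The minimax redundancy over all $p$ is thus asymptotic to
\[
\sqrt{\frac{\delta(1-\delta)}{2\pi n}}\ \ln\frac{(m-1)(1-\delta)}{\delta}.
\]
This example can be padded with rows of zeros and columns of $\rho_{\max}$. Hence the limit in Theorem \ref{t3} is positive for $\mathcal K=\mathcal P(A)\times\D\times\{d\}$ whenever $d<(1-1/m)\rho_{\max}$.

For a fixed distortion measure the limit can vanish. The last theorem shows that no intermediate order then occurs.

\begin{theorem}\label{t5}
Fix $\rho\in\D_\infty$ and $d>0$, and put $\bar d=\max_pd_0(p)$. For prefix codes and $\mathcal K=\mathcal P(A)\times\{\rho\}\times\{d\}$,
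\[
\mathcal R_n(\mathcal K)=\begin{cases}
\Theta(1/\sqrt n)&\text{if }d<\bar d\text{ and }\max_p\kappa(p,\rho,d)>0,\\
\Theta(\ln n/n)&\text{if }d<\bar d\text{ and }\max_p\kappa(p,\rho,d)=0,\\
O(1/n)&\text{if }d\ge\bar d .
\end{cases}
\]
For each $\rho$, the second case occurs for fewer than $K^2$ values of $d$.
\end{theorem}

\textit{Proof:} See Section \ref{sec:p5}.

The second case does occur. Let $\rho$ have rows $(0,1,4,6)$ and $(6,4,1,0)$, and let $d=2<\bar d=5/2$. Whenever one column has mean $2$, a different column has mean $2$ as well, and \eqref{crit} forces $\lambda=0$.

\begin{remark}
We do not determine the coefficient of $\ln n/n$ in Theorem \ref{t4} or in the second case of Theorem \ref{t5}.
\end{remark}

\section{Lagrange Formulation of the Rate-Distortion Problem}\label{sec:lag}

Fix $p$, $\rho\in\D_\infty$ and $d>0$. For $\lambda\ge0$ and $Q\in\mathcal P(B)$, let
\[
g_{\lambda,Q}(j)=-\ln\sum_kQ(k)e^{-\lambda\rho(j,k)},\qquad F(p,\lambda)=\min_Q\ip{p}{g_{\lambda,Q}} .
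\]
Choose a minimizer $Q$ for each $\lambda$, and write $g_\lambda$ for the resulting vector. Call a pair $(\lambda,g)$ with $\lambda\ge0$ \emph{feasible} for $p$ if
\begin{equation}\label{feas}
\sum_jp_je^{g(j)-\lambda\rho(j,k)}\le1\qquad\text{for all }k\in B .
\end{equation}
It is classical \cite[Sec.~9.4]{gal} that $(\lambda,g_\lambda)$ is feasible and that
\begin{equation}\label{dual}
R(p,d,\rho)=\max_{\lambda\ge0}\,[F(p,\lambda)-\lambda d].
\end{equation}
Applying \eqref{feas} at a zero of row $j$ gives the last inequality in
\begin{equation}\label{gb}
0\le g_\lambda(j)\le\lambda\max\rho,\qquad g_\lambda(j)\le\ln(1/p_j).
\end{equation}
Thus $F\le\ln J$, and every maximizer in \eqref{dual} is at most $\Lambda=(\ln J)/d$. It follows that $R$ is continuous in $(p,\rho)$, and that
\begin{equation}\label{lip}
R(p,d',\rho)\le R(p,d,\rho)+(d-d')(\ln J)/d'\qquad(0<d'\le d).
\end{equation}

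Let $\pi$ attain $R(p,d,\rho)$, and let $Q$ be its output marginal. For a feasible pair $(\lambda,g)$, the measure $\nu(j,k)=p_jQ(k)e^{g(j)-\lambda\rho(j,k)}$ has mass at most one. Put $\Psi(z)=e^z-1-z\ge0$. Expanding $\sum\pi\ln(\pi/\nu)$ gives the standard gap identity (compare \cite[Lemma 1]{fan})
\begin{equation}\label{gap}
R(p,d,\rho)-[\ip pg-\lambda d]=\sum_{\pi>0}\pi\,\Psi\Big(\ln\frac\nu\pi\Big)+[1-\nu(\supp\pi)]+\lambda(d-\E_\pi\rho).
\end{equation}
All three terms on the right are nonnegative, so $R(p,d,\rho)\ge\ip pg-\lambda d$. We call the pair \emph{optimal} if equality holds. In that case
\begin{equation}\label{kkt}
\pi(j,k)=p_jQ(k)e^{g(j)-\lambda\rho(j,k)},\qquad g=g_{\lambda,Q}\text{ on }\supp p,\qquad\lambda(d-\E_\pi\rho)=0 .
\end{equation}

One can choose $\pi$ so that $Q$ has at most $M$ atoms. To see this, fix the conditional distributions $V_k=\pi(\cdot\mid k)$, $k\in\supp Q$. Minimize $\sum_kQ'(k)D(V_k\|p)$ over $Q'\ge0$ subject to $\sum_kQ'(k)V_k=p$ and $\sum_kQ'(k)\ip{V_k}{\rho^k}=\E_\pi\rho$. This linear program has $J+1$ equality constraints, so an optimal vertex has at most $J+1$ nonzero coordinates.

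\section{$d$-Ball Lemmas}\label{sec:ball}

\begin{lemma}\label{l:count}
Let $\rho\in\D_\infty$, $d>0$ and $y^n\in B^n$. The fraction of $x^n\in T_A^n(t)$ with $\rho_n(x^n,y^n)\le d$ is at most $(n+1)^Je^{-nR(t,d,\rho)}$.
\end{lemma}
\begin{IEEEproof}
Let $(\lambda,g)$ be optimal for $t$. By \eqref{feas}, $\sum_{x^n}\prod_it_{x_i}e^{g(x_i)-\lambda\rho(x_i,y_i)}\le1$. Each sequence being counted contributes at least $e^{-nH(t)+nR(t,d,\rho)}$ to this sum.
\end{IEEEproof}

The next lemma is a uniform version of type covering. Its first part is a variant of \cite[Lemmas 3 and 4]{mw}.

\begin{lemma}\label{l:base}
There is a constant $C$, depending only on $J$ and $K$, with the following properties.
\begin{enumerate}
\item Every $d$-semifaithful code for $\rho\in\D_\infty$ satisfies $\E[L\mid T=t]\ge nR(t,d,\rho)-C\ln n$ for all $t$.
\item There is a deterministic prefix code, admitting all $\rho\in\D_\infty$ and all $d>0$, with $L\le nR(T,d,\rho)+C\ln n$ for every source sequence.
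\end{enumerate}
\end{lemma}
\textit{Proof:} See Appendix \ref{a:base}.

\begin{lemma}\label{l:ball}
Fix $d>0$. There is $c>0$, depending only on $J$ and $d/\rho_{\max}$, such that the following holds for $n\ge40\rho_{\max}/d$. For every $n$-type $t$ and every $\rho\in\D$, some $Q\in\mathcal P(B)$ with at most $M$ atoms satisfies
\[
Q^n\{y^n:\rho_n(x^n,y^n)\le d\}\ge\frac{c\,e^{-nR(t,d,\rho)}}{\sqrt{1+nR(t,d,\rho)}}\qquad\text{for all }x^n\in T_A^n(t).
\]
\end{lemma}
\textit{Proof:} See Appendix \ref{a:ball}.

By \cite[Prop.~1]{mw}, no such bound holds if $Q$ must be an optimal output distribution at level $d$. We take $Q$ to be optimal at level $d-20\rho_{\max}/n$. This removes the need for the post-correction step of \cite{mw}.

\section{Proof of Theorem \ref{t1}}\label{sec:p1}

Scale so that $\rho_{\max}=1$. Let
\[
Q^{\mathrm{NML}}(y^n)=\frac1{S_n}\max_{Q:\,|\supp Q|\le M}Q^n(y^n),
\]
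where $S_n$ is the normalizing constant. Shtarkov's sum for i.i.d.\ distributions on $M$ letters is $O(n^{(M-1)/2})$ \cite{sht}. There are $\binom KM$ sets of $M$ letters, so $S_n\le Cn^{(M-1)/2}$. Draw an infinite list of independent codewords from $Q^{\mathrm{NML}}$.

Let $\D_n\subset\D$ consist of the measures whose entries are multiples of $1/n$. Fix a type $t$ and $\rho\in\D_n$, and write $R=R(t,d,\rho)$. For $x^n\in T_A^n(t)$, let $N(x^n)$ be the index of the first codeword within distortion $d$. It is geometric with a parameter $\beta$ that is the same throughout the type class, because $Q^{\mathrm{NML}}$ is exchangeable. By Lemma \ref{l:ball},
\begin{equation}\label{beta}
\beta\ge c\,n^{-(M-1)/2}(1+nR)^{-1/2}e^{-nR}.
\end{equation}
Let $Z$ be the average of $\beta N(x^n)$ over the type class, so that $\E Z=1$. We bound its upper tail in two regimes.

Suppose that $nR<\sqrt n$. The variable $\beta N$ is stochastically dominated by one plus a standard exponential variable. By convexity, $\E e^{Z/2}\le2e^{1/2}<4$, and so
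\begin{equation}\label{low}
\PP(Z>n^{1/4})\le4e^{-n^{1/4}/2}.
\end{equation}

Suppose that $nR\ge\sqrt n$. Take two sequences in the type class, with indices $N$ and $N'$. Let $\gamma\le\beta$ be the probability that one codeword is within distortion $d$ of both. Conditioning on the first codeword gives
\[
\E[NN']=1+2(1-\beta)/\beta+(1-2\beta+\gamma)\E[NN'].
\]
Hence the covariance of $\beta N$ and $\beta N'$ is $(\gamma-\beta^2)/(2\beta-\gamma)\le\gamma/\beta$. By Lemma \ref{l:count}, the average of $\gamma$ over the second sequence is at most $\beta(n+1)^Je^{-nR}$. Chebyshev's inequality now gives
\begin{equation}\label{high}
\PP(Z>2)\le\var Z\le(n+1)^Je^{-\sqrt n}.
\end{equation}

There are at most $(n+1)^{J+JK}$ pairs $(t,\rho)$. For large $n$, some list therefore avoids the event in \eqref{low} or \eqref{high} for every pair. Fix such a list. By \eqref{beta} and $R\le\ln J$, in both regimes
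\[
\E[N(X^n)\mid T=t]=Z/\beta\le Cn^{M/2}e^{nR}.
\]
Delete repeated codewords. No index increases, and all indices are now at most $K^n$.

Given any $\rho\in\D$, the encoder rounds its entries up to obtain $\bar\rho\in\D_n$, and sends the index $N$ for $\bar\rho$. The distortion constraint holds because $\rho\le\bar\rho$. By \eqref{lip},
\[
R(t,d,\bar\rho)\le R(t,d-1/n,\rho)\le R(t,d,\rho)+C/n .
\]
Jensen's inequality gives $\E[\ln N\mid T=t]\le nR(t,d,\rho)+\frac M2\ln n+C$. A non-prefix code can describe $N$ with $\ln N+\ln2$ nats. Since $\sum_{i\le K^n}1/i\le1+n\ln K$, Kraft's inequality provides a prefix code that uses at most $\ln N+\ln(1+n\ln K)+\ln2$ nats. \hfill\IEEEQED

\section{Proof of Theorem \ref{t2}}\label{sec:p2}

Scale so that $\rho_{\max}=1$. We construct a prior on $(p,\rho)$ under which the bound holds on average. All sources will be supported on $[m]=\{1,\dots,m\}$. Let $U$ be uniform on $[m]$, let $H_b$ be the binary entropy function, and put
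\[
\Gamma(\delta)=\ln m-H_b(\delta)-\delta\ln(m-1),\qquad s(\delta)=-\Gamma'(\delta)=\ln\frac{(m-1)(1-\delta)}\delta .
\]
Both functions are positive and decreasing on $(0,1-1/m)$. Fix $0<\delta_0<d<\delta_1<\delta_2<1-1/m$, and let $u_0=\Gamma(\delta_1)/2$.

\emph{The distortion measure.} Let $\delta$ be uniform on $[d,\delta_1]$. If $K\le J$, set $u=\Gamma(\delta)$. If $K>J$, let $u$ be uniform on $[u_0,2u_0]$ and independent of $\delta$. In both cases $u$ has a bounded density and $u_0\le u\le\Gamma(\delta)$. For $j\in[m]$ define
\[
V_\delta(j|k)=\begin{cases}1-\delta&k=j,\\ \delta/(m-1)&k\in[m]\setminus\{j\},\\ 1/m&k>m,\end{cases}
\qquad
\rho(j,k)=d\,\frac{\ln(m(1-\delta))-\ln(mV_\delta(j|k))}{\ln(m(1-\delta))-u}.
\]
The rows $j>m$ are zero. The numerator lies in $[0,s(\delta)]$ and vanishes for $k=j$. The denominator is at least $\ln(m(1-\delta))-\Gamma(\delta)=\delta s(\delta)$. Hence $\rho\le d/\delta\le1$ and $\rho\in\D$. An average of $\rho$ is at most $d$ exactly when the same average of $\ln(mV_\delta)$ is at least $u$.

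\emph{The source.} Let $\mathcal N=\{t\in\mathcal P([m]):\|t-U\|_\infty\le2\epsilon\}$. Let $p$ be uniform on $\{p\in\mathcal P([m]):\|p-U\|_\infty\le\epsilon\}$ and independent of $(\delta,u)$. Put $\theta=u/\Gamma(\delta)\in[u_0/\ln m,1]$. Choose $\epsilon>0$ so small that, for all $t\in\mathcal N$, all $k\in[m]$ and all values of $(\delta,u)$,
\begin{equation}\label{eps}
|\ln(mt_k)|\le\frac{s(\delta_2)}4,\qquad Q(k):=\frac\theta m+\frac{t_k-1/m}{1-m\delta/(m-1)}\ge0 .
\end{equation}
If $K>J$, give the remaining mass $1-\theta$ of $Q$ to the letter $m+1$. If $K\le J$, then $\theta=1$. The joint distribution $Q(k)V_\delta(j|k)$ has first marginal $t$, and under it $\ln(mV_\delta)$ has mean $\theta\Gamma(\delta)=u$. Its distortion is therefore $d$, and its mutual information is $u-D(t\|U)$. On the event $T\in\mathcal N$ we conclude that
\begin{equation}\label{G}
0\le nR(T,d,\rho)\le G:=nu-nD(T\|U)\le n\ln m .
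\end{equation}

\begin{lemma}\label{l:pack}
Under this prior, for all $y^n\in B^n$ and all real $r$,
\[
\PP\big(T\in\mathcal N,\ \rho_n(X^n,y^n)\le d,\ r\le G<r+1\big)\le Ce^{-r}n^{-(M+2)/2}.
\]
\end{lemma}
\textit{Proof:} See Appendix \ref{a:pack}.

By conditioning on the common randomness, we may assume that the code is deterministic. For $z\ge0$, let $\mathcal B_z$ be the event that $T\in\mathcal N$ and $L\le G+\alpha\ln n-z$.

Suppose that the code is a prefix code. If $\mathcal B_z$ occurs and a given string of length $l$ nats is sent, then $X^n$ is within distortion $d$ of its reconstruction and $G\ge l-\alpha\ln n+z$. Summing Lemma \ref{l:pack} over unit intervals bounds the probability of this by $Ce^{-l-z}$. Kraft's inequality gives $\PP(\mathcal B_z)\le Ce^{-z}$.

Suppose that the code is non-prefix. For each integer $r\in[0,n\ln m]$, at most $2e^{r+1-z}n^{M/2}$ strings can be sent on the event $\mathcal B_z\cap\{r\le G<r+1\}$. By Lemma \ref{l:pack}, this event has probability at most $Ce^{-z}/n$. Summing over $r$ again gives $\PP(\mathcal B_z)\le Ce^{-z}$.

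Integrating over $z$ and using \eqref{G}, we obtain
\[
\E\big[(nR(T,d,\rho)+\alpha\ln n-L)\,\one(T\in\mathcal N)\big]\le C .
\]
The event $T\notin\mathcal N$ has probability at most $2me^{-2n\epsilon^2}$ by Hoeffding's inequality, so it adds at most a constant. Thus the prior average of $\E_p[L]-n\E_p[R(T,d,\rho)]$ is at least $\alpha\ln n-C$. \hfill\IEEEQED

\section{Plug-In Bias Lemmas}\label{sec:bias}

Define
\[
b_n(p,\rho,d)=\E_p[R(T,d,\rho)]-R(p,d,\rho).
\]
By Lemma \ref{l:base}, for every class $\mathcal K$ and every variant of the redundancy,
\begin{equation}\label{red}
\big|\mathcal R_n(\mathcal K)-\sup\nolimits_{\mathcal K}b_n\big|\le C\ln n/n .
\end{equation}
In this section $p$, $\rho\in\D_\infty$ and $d>0$ are fixed, $j$ ranges over $\supp p$, and $C$ depends only on $J$ and $K$. We put $\|x\|_p^2=\sum_jx_j^2/p_j$. Then $\E\|T-p\|_p^2\le J/n$, and $|\ip xf|\le\|x\|_p\,\sigma_p(f)$ whenever $\sum_jx_j=0$.

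\begin{lemma}\label{l:lower}
If $(k,\lambda)$ is critical for $(p,\rho,d)$, then
\[
b_n(p,\rho,d)\ge\frac{\lambda\sigma_p(\rho^k)}{\sqrt{2\pi n}}-\frac{J+\lambda\max_j\rho(j,k)}n .
\]
\end{lemma}
\begin{IEEEproof}
We have $R(p,d,\rho)=0$. If $\supp t\subseteq\supp p$, then $\lambda$ and $g(j)=\lambda\rho(j,k)+\ln(p_j/t_j)$, defined on $\supp t$, form a feasible pair for $t$. Hence $R(t,d,\rho)\ge\lambda\ip{t-p}{\rho^k}-D(t\|p)$. Since $R\ge0$ and $D(t\|p)\le\|t-p\|_p^2$,
\[
R(T,d,\rho)\ge\lambda\ip{T-p}{\rho^k}^+-\|T-p\|_p^2 .
\]
Take expectations and apply \eqref{be1} to $n\ip{T-p}{\rho^k}$.
\end{IEEEproof}

\begin{lemma}\label{l:two}
If $(\lambda,g)$ and $(\lambda',g')$ are both optimal, then $\sigma_p(g-g')\le\kappa(p,\rho,d)$.
\end{lemma}
\begin{IEEEproof}
By \eqref{kkt}, $g-g'=(\lambda-\lambda')\rho^k$ on $\supp p$ for every $k\in\supp Q$. We may assume that $\lambda>\lambda'$. Then all these columns agree on $\supp p$, and \eqref{kkt} gives $g=\lambda\rho^k$ there and $\ip p{\rho^k}=d$. Feasibility of $(\lambda,g)$ now says that $(k,\lambda)$ is critical. Finally, $\sigma_p(g-g')\le\lambda\sigma_p(\rho^k)$.
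\end{IEEEproof}

For the upper bound we must also treat nearly optimal pairs. Let
\[
\Delta(\lambda)=R(p,d,\rho)+\lambda d-\ip p{g_\lambda}\ge0 .
\]
Since $F(t,\lambda)\le\ip t{g_\lambda}$, \eqref{dual} gives, for $\supp t\subseteq\supp p$,
\begin{equation}\label{env}
R(t,d,\rho)-R(p,d,\rho)\le\sup_{0\le\lambda\le\Lambda}\big[\ip{t-p}{g_\lambda}-\Delta(\lambda)\big].
\end{equation}
Fix an optimal $\pi$ with output marginal $Q$, a maximizer $\lambda^*$ in \eqref{dual}, and a letter $k_0$ with $Q(k_0)\ge1/K$. By \eqref{gap} and \eqref{kkt},
\begin{equation}\label{stab}
\Delta(\lambda)\ge\sum_{j,k}\pi(j,k)\Psi(e_\lambda(j,k)),\qquad e_\lambda(j,k)=g_\lambda(j)-g_{\lambda^*}(j)-(\lambda-\lambda^*)\rho(j,k).
\end{equation}
For each $j$ choose $k(j)$ with $\pi(j,k(j))\ge p_j/K$. When $\rho(j,k_0)=0$ we take $k(j)=k_0$, which is allowed by \eqref{kkt} and \eqref{gb}. Put $h_j=\rho(j,k(j))$ and $\varepsilon_\lambda(j)=e_\lambda(j,k(j))$. Then
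\begin{equation}\label{line}
g_\lambda-g_{\lambda'}=(\lambda-\lambda')h+\varepsilon_\lambda-\varepsilon_{\lambda'},\qquad\sum_jp_j\Psi(\varepsilon_\lambda(j))\le K\Delta(\lambda).
\end{equation}
The next lemma controls the error terms in \eqref{line} without any bound on $\rho$. For $r>0$, let $\zeta(r)=r^2\ln(e+1/r)$, $H_r=\{j:\sqrt{p_j}\ge12Kr\}$, and
\[
E_r(\lambda,\lambda')=\sum_{j\in H_r}\sqrt{p_j}\,|\varepsilon_\lambda(j)-\varepsilon_{\lambda'}(j)|+\sum_{j\notin H_r}\sqrt{p_j}\,\ln\frac1{p_j}.
\]

\begin{lemma}\label{l:err}
For all $r>0$ and $\lambda,\lambda'\ge0$, we have $rE_r(\lambda,\lambda')\le\frac14(\Delta(\lambda)+\Delta(\lambda'))+C\zeta(r)$.
\end{lemma}
\begin{IEEEproof}
We use $\Psi(z)\ge\frac13\min(z^2,|z|)$. For $j\in H_r$ and real $z$,
\[
r\sqrt{p_j}\,|z|\le\frac{p_j}{4K}\Psi(z)+3Kr^2 .
\]
For $|z|\ge1$ this follows from the definition of $H_r$, and for $|z|\le1$ from the AM--GM inequality. Apply it to $\varepsilon_\lambda(j)$ and $\varepsilon_{\lambda'}(j)$, and sum using \eqref{line}. For $j\notin H_r$, the monotonicity of $z\ln(e+1/z)$ gives $\sqrt{p_j}\ln(1/p_j)\le24Kr\ln(e+1/r)$.
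\end{IEEEproof}

The size of the set of nearly optimal dual solutions is measured by
\[
\mathcal W(r)=\sup_{\lambda,\lambda'\ge0}\Big[r\,\sigma_p(g_\lambda-g_{\lambda'})-\tfrac12\big(\Delta(\lambda)+\Delta(\lambda')\big)\Big].
\]

\begin{lemma}\label{l:upper}
Let $a,b\ge0$. If $\mathcal W(r)\le ar+b\zeta(r)$ for all $r>0$, then
\[
b_n(p,\rho,d)\le\frac a{\sqrt{2\pi n}}+C(1+b)\frac{\ln n}n .
\]
\end{lemma}
\textit{Proof:} See Appendix \ref{a:upper}.

\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{sec:p34}

\begin{IEEEproof}[Proof of Theorem \ref{t3}]
Since $b_n$ is continuous in $(p,\rho)$, \eqref{red} allows us to assume that $\mathcal K$ is compact. For a critical pair, $(\lambda,\lambda\rho^k)$ is feasible, so $\lambda d\le\ln J$. The conditions \eqref{crit} are closed. Hence $\kappa^*=\max_{\mathcal K}\kappa$ is attained. If $\kappa^*>0$, the lower bound follows from Lemma \ref{l:lower}. If $\kappa^*=0$, it follows from $b_n\ge-J/n$. Indeed, for an optimal pair $(\lambda,g)$, the pair $(\lambda,g+\ln(p/t))$ is feasible for $t$, so $R(t,d,\rho)\ge R(p,d,\rho)+\ip{t-p}{g}-D(t\|p)$.

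For the upper bound, fix $\epsilon>0$. We claim that there is $\eta>0$ such that, throughout $\mathcal K$,
\[
\Delta(\lambda)+\Delta(\lambda')\le\eta\quad\Longrightarrow\quad\sigma_p(g_\lambda-g_{\lambda'})\le\kappa^*+\epsilon .
\]
Otherwise there is a sequence of counterexamples with $\Delta(\lambda)+\Delta(\lambda')\to0$. We have $\lambda d\le\Delta(\lambda)+\ln J$ and $0\le g_\lambda\le\lambda\rho_{\max}$ on all of $A$, and likewise for $\lambda'$. So we can pass to a subsequence along which $p,\rho,\lambda,\lambda',g_\lambda,g_{\lambda'}$ all converge. The two limiting pairs are feasible, and they are optimal by the continuity of $R$. This contradicts Lemma \ref{l:two}.

By \eqref{gb}, $\sigma_p^2(g_\lambda-g_{\lambda'})\le\sum_jp_j\ln^2p_j\le J$ in all cases. Therefore
\[
\mathcal W(r)\le\max\{(\kappa^*+\epsilon)r,\ \sqrt J\,r-\eta/2\}\le(\kappa^*+\epsilon)r+Jr^2/(2\eta).
\]
Apply Lemma \ref{l:upper}, let $n\to\infty$, and then let $\epsilon\to0$.
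\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t4}]
We begin with a variance bound. If $v\ge0$ is a vector on $\supp p$, then
\begin{equation}\label{varb}
\sum_{j:\,v_j>0}p_je^{v_j}\le m-1\quad\Longrightarrow\quad\sigma_p(v)\le\kappa_m .
\end{equation}
To prove this, assume that $\mu=\ip pv>0$, and put $a=\ip p{v^2}/\mu$ and $q=\mu/a\le1$. The function $e^z/z$ is convex for $z>0$. Jensen's inequality under the distribution $p_jv_j/\mu$ gives $m-1\ge\mu e^a/a=qe^a$. Hence $\sigma_p(v)=a\sqrt{q(1-q)}\le\kappa_m$.

Now fix any $(p,\rho,d)$ and $\lambda\ge\lambda'\ge0$. Put
\[
v=g_\lambda-g_{\lambda'},\qquad\bar v_j=v_j^+\,\one(\rho(j,k_0)>0).
\]
We have $h\ge0$, and $h_j=0$ whenever $\rho(j,k_0)=0$. So \eqref{line} gives $|v_j-\bar v_j|\le|\varepsilon_\lambda(j)-\varepsilon_{\lambda'}(j)|$. By \eqref{gb}, also $|v_j-\bar v_j|\le\ln(1/p_j)$. Thus, for every $r>0$,
\[
\sigma_p(v)\le\sigma_p(\bar v)+E_r(\lambda,\lambda').
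\]

Note that $0\le\bar v\le g_\lambda$. Every $j$ with $\bar v_j>0$ has $\rho(j,k)=0$ for some $k\ne k_0$. Summing \eqref{feas} over these $k$ gives $\sum_{\bar v_j>0}p_je^{\bar v_j}\le K-1$. If $m=K$, \eqref{varb} applies to $\bar v$. If $m=J$, it applies to $\bar v-\min_j\bar v_j$, which has at most $J-1$ positive coordinates, each contributing at most one by \eqref{gb}. In both cases $\sigma_p(\bar v)\le\kappa_m$. Lemma \ref{l:err} then gives $\mathcal W(r)\le\kappa_mr+C\zeta(r)$, and Lemma \ref{l:upper} gives
\[
b_n(p,\rho,d)\le\frac{\kappa_m}{\sqrt{2\pi n}}+C\,\frac{\ln n}n .
\]

For the lower bound, let $q$ attain the maximum in \eqref{kappam}. Take $d=q$, $p_1=1-q$, and $p_j=q/(m-1)$ for $2\le j\le m$. Set $\rho(j,j)=0$ for $j\le m$ and $\rho(j,1)=1$ for $2\le j\le m$. Give all other entries of the first $m$ rows a common value $z$, and let the remaining rows be zero. For $k=1$ and $l\ne1$, the sum in \eqref{crit} is at most
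\[
\frac{qe^\lambda}{m-1}+e^{\lambda(1-z)}.
\]
So for every $0<\lambda<\ln((m-1)/q)$, the pair $(1,\lambda)$ is critical once $z$ is large. The error term in Lemma \ref{l:lower} does not depend on $z$, and $\sigma_p(\rho^1)=\sqrt{q(1-q)}$. Letting $\lambda$ increase to $\ln((m-1)/q)$ gives $\sup b_n\ge\kappa_m/\sqrt{2\pi n}-C/n$. The theorem follows from \eqref{red}.
\end{IEEEproof}

\section{Proof of Theorem \ref{t5}}\label{sec:p5}

Here constants may depend on $\rho$ and $d$, and we write $R(p)=R(p,d,\rho)$. If $d\ge\bar d$, the $K$ constant sequences form a valid codebook. The first case follows from Theorem \ref{t3}. We therefore assume that $d<\bar d$ and $\kappa(p,\rho,d)=0$ for all $p$.

\emph{Upper bound when $R(p)>0$.} Use the notation of Section \ref{sec:bias}. We have $0<\lambda^*\le\Lambda$ and $\E_\pi\rho=d$. By \eqref{kkt} and \eqref{gb}, $\pi(j,k)=p_jQ(k)e^{O(\lambda^*)}$. Put
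\[
a=\rho^{k_0}-d,\qquad b^k=\rho^k-\rho^{k_0},\qquad V=\sum_kQ(k)\ip p{|b^k|}.
\]
The entries of $a$ and $b^k$ lie in a fixed finite set, so their absolute values and their squares are comparable. We first show that
\begin{equation}\label{aV}
\ip p{|a|}\le CV .
\end{equation}
We may assume that $a$ does not vanish identically on $\supp p$.

Let $p'=\pi(\cdot\mid k_0)$, which is within constant factors of $p$. Since $p_j/p_j'=\sum_kQ(k)e^{-\lambda^*b^k_j}$, we have $\|p-p'\|_1\le C\lambda^*V$. Every column has mean greater than $d$ under $p$, so
\[
0<Q(k_0)\ip pa\le\sum_kQ(k)\ip p{\rho^k}-d=\sum_{j,k}\big(p_jQ(k)-\pi(j,k)\big)b^k_j\le C\lambda^*V .
\]
Hence $|\ip{p'}a|\le C\lambda^*V$. Feasibility says that $\ip{p'}{e^{-\lambda^*b^l}}\le1$ for all $l$. Therefore
\[
\ip{p'}{b^l}\ge\frac1{\lambda^*}\ip{p'}{\Psi(-\lambda^*b^l)}\ge c_0\lambda^*\ip{p'}{|b^l|}
\]
for some constant $0<c_0\le1/\Lambda$.

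Let $\tau=\ip{p'}a/\ip{p'}{|a|}$, and suppose that $|\tau|<c_0\lambda^*$. The distribution $p''$ proportional to $p_j'(1-\tau\operatorname{sgn}a_j)$ has the same support as $p$. It satisfies $\ip{p''}a=0$, and $\ip{p''}{b^l}>0$ unless $b^l$ vanishes on that support. So $(k_0,\lambda)$ is critical for $p''$ for small $\lambda>0$, and $\sigma_{p''}(\rho^{k_0})>0$. This contradicts $\kappa(p'',\rho,d)=0$. Thus $|\tau|\ge c_0\lambda^*$, which proves \eqref{aV}.

For $\lambda\le\Lambda$ the function $e_\lambda$ is bounded, so \eqref{stab} gives $\sum_{j,k}p_jQ(k)e_\lambda(j,k)^2\le C\Delta(\lambda)$. Since $e_\lambda(j,k_0)-e_\lambda(j,k)=(\lambda-\lambda^*)b^k_j$, both $\ip p{e_\lambda(\cdot,k_0)^2}$ and $(\lambda-\lambda^*)^2V$ are at most $C\Delta(\lambda)$. Now $g_\lambda-g_{\lambda^*}=(\lambda-\lambda^*)\rho^{k_0}+e_\lambda(\cdot,k_0)$, so \eqref{aV} gives $\sigma_p^2(g_\lambda-g_{\lambda^*})\le C\Delta(\lambda)$. By \eqref{env}, for $\supp t\subseteq\supp p$,
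\begin{equation}\label{semi}
R(t)\le R(p)+\ip{t-p}{g_{\lambda^*}}+C\|t-p\|_p^2 .
\end{equation}
Taking expectations gives $b_n\le C/n$.

\emph{Upper bound when $R(p)=0$.} Let $\supp t\subseteq\supp p$ and $R(t)>0$, and put $p^{(s)}=p+s(t-p)$. Since $d_0$ is concave and continuous, the set of $s\in[0,1]$ with $R(p^{(s)})>0$ is an interval $(s_0,1]$ with $0\le s_0<1$. Apply \eqref{semi} at $p^{(s)}$ for $s_0<s<1$, noting that $\|t-p^{(s)}\|_{p^{(s)}}\le\|t-p\|_p$. Let $s\downarrow s_0$ along a sequence on which the optimal pairs converge to some $(\lambda,g)$. Both $(\lambda,g)$ and $(0,0)$ are optimal for $p^{(s_0)}$. By Lemma \ref{l:two}, $g$ is constant on $\supp p^{(s_0)}=\supp p$. The linear term in \eqref{semi} thus vanishes in the limit, and $R(t)\le C\|t-p\|_p^2$. Again $b_n\le C/n$. By \eqref{red}, $\mathcal R_n(\mathcal K)=O(\ln n/n)$.

\emph{Lower bound.} This is a known-source converse of the kind in \cite{zyw,fan}; we include a proof. Fix $p$ with $R(p)>0$ and an optimal pair $(\lambda,g)$, so that $\lambda>0$. Put $\jmath=\sum_ig(X_i)-n\lambda d$, whose mean is $nR(p)$. Given $y^n$, let $\tilde X_i$ be independent with distributions proportional to $p_je^{g(j)-\lambda\rho(j,y_i)}$, and let $S=\sum_i\rho(\tilde X_i,y_i)$. By \eqref{feas},
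\[
\E\big[e^{\jmath}\,\one(\rho_n(X^n,y^n)\le d)\big]\le\E\big[e^{\lambda(S-nd)}\one(S\le nd)\big].
\]
A column that is constant on $\supp p$ has value greater than $d$ there. So either the right side is zero, or at least $cn$ of the $y_i$ index nonconstant columns and $\var S\ge cn$. In the latter case, \eqref{be} gives probability at most $C/\sqrt n$ to every unit interval, and the right side is at most $C/\sqrt n$. Kraft's inequality now gives $\E e^{\jmath-L}\le C/\sqrt n$. By Jensen's inequality, $\E L\ge nR(p)+\frac12\ln n-C$.

\emph{Exceptional levels.} The polytope $\{p:d_0(p)\ge d\}$ has interior points and contains no vertex of the simplex. So one of its facets meets the open simplex. Take a full-support $p$ in the relative interior of that facet. The facet lies in a hyperplane $\ip\cdot{\rho^k}=d$ with $\rho^k$ nonconstant. Any column $l$ with $\ip p{\rho^l}=d$ has mean $d$ on the whole facet, so $\rho^l-d=\gamma(\rho^k-d)$ for some $\gamma$. If $\gamma=1$ for all such $l$, then $(k,\lambda)$ is critical for small $\lambda>0$, and $\kappa(p,\rho,d)>0$. So $\gamma\ne1$ for some $l\ne k$. The pair $(k,l)$ then determines $\gamma$, and hence $d$. \hfill\IEEEQED

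\appendices

\section{Proof of Lemma \ref{l:base}}\label{a:base}

For 1), condition on the common randomness. Lemma \ref{l:count} and a count of short strings give
\[
\PP\big(L\le nR(t,d,\rho)-J\ln(n+1)-z\mid T=t\big)\le2e^{-z}.
\]
Integrate over $z\ge0$.

For 2), consider a joint $n$-type $\pi'$ with first marginal $t$, and draw $y^n$ uniformly from the type class of its second marginal. For each $x^n\in T_A^n(t)$, the pair has joint type $\pi'$ with probability at least $(n+1)^{-JK}e^{-nI(\pi')}$ \cite[Ch.~2]{ck}. By a union bound, there is a list of
\[
\big\lceil(1+n\ln J)(n+1)^{JK}e^{nI(\pi')}\big\rceil
\]
sequences that contains such a partner for every $x^n\in T_A^n(t)$. Fix one list for each $\pi'$.

Given $x^n$ of type $t$ and the inputs $(\rho,d)$, let $\pi$ attain $R(t,d,\rho)$. In each row of $\pi$, single out one position where $\rho=0$. Round the other entries down to multiples of $1/n$, and move the removed mass to that position. The result $\pi'$ is a joint $n$-type with first marginal $t$ and $\E_{\pi'}\rho\le d$. Its entries and marginals differ from those of $\pi$ by $O(1/n)$. The modulus of continuity of $z\ln z$ then gives $I(\pi')\le R(t,d,\rho)+C\ln n/n$. The encoder sends $\pi'$ and then the position of a partner in its list, each with a fixed-length code.

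\section{Proof of Lemma \ref{l:ball}}\label{a:ball}

Scale so that $\rho_{\max}=1$, and put $d'=d-20/n\ge d/2$. Write $R=R(t,d,\rho)$ and $R'=R(t,d',\rho)$. By \eqref{lip}, $nR'\le nR+C$. Let $\pi$ attain $R'$ with an output marginal $Q$ that has at most $M$ atoms. Let $(\lambda,g_\lambda)$ be an optimal pair at level $d'$, so that $\lambda\le2\Lambda$. By \eqref{kkt}, the channel of $\pi$ is $W(k|j)=Q(k)e^{\imath(j,k)}$, where $\imath(j,k)=g_\lambda(j)-\lambda\rho(j,k)$. By \eqref{gb}, $|\imath|\le2\Lambda$.

Let $\tilde Y_i\sim W(\cdot|x_i)$ be independent, and put
\[
S=\sum_i\rho(x_i,\tilde Y_i)-n\E_\pi\rho,\qquad s^2=\var S .
\]
By \eqref{kkt}, $\sum_i\imath(x_i,\tilde Y_i)=nR'-\lambda S$. Moreover, $S\le20$ implies $\rho_n(x^n,\tilde Y^n)\le d$. A change of measure gives, for every $a\ge0$,
\begin{equation}\label{tilt}
Q^n\{y^n:\rho_n(x^n,y^n)\le d\}\ge e^{-nR'-\lambda a}\,\PP(-a\le S\le20).
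\end{equation}
Since $\E_\pi e^{-\imath}=1$ and $\imath$ is bounded, $R'=\E_\pi\Psi(-\imath)\ge c\,\E_\pi\imath^2$. Hence
\[
\lambda^2s^2\le n\E_\pi\imath^2\le C(1+nR).
\]
Take $a=20+s/\sqrt{1+nR}$, so that $\lambda a\le C$.

If $s\le10$, the probability in \eqref{tilt} is at least $3/4$ by Chebyshev's inequality. If $s>10$, put $a'=\min(a,s)\ge10$. The normal density exceeds $0.24$ on $[-1,0]$, so \eqref{be} gives
\[
\PP(-a'<S\le0)\ge\frac{0.24a'-2}s\ge\frac{0.04a'}s\ge\frac{0.04}{\sqrt{1+nR}} .
\]
Substituting into \eqref{tilt} proves the lemma.

\section{Proof of Lemma \ref{l:pack}}\label{a:pack}

For $x^n\in[m]^n$ of type $t$, we have $p^n(x^n)=e^{-nH(t)-nD(t\|p)}$. Pinsker's inequality and a Gaussian integral over the prior give
\[
\PP(X^n=x^n)\le Cn^{-(m-1)/2}e^{-nH(t)}.
\]
The source is independent of $(\delta,u)$. Let $\mathcal E_x$ be the event, depending only on $(\delta,u)$, that
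\[
m^nV_\delta^n(x^n|y^n)\ge e^{nu}\qquad\text{and}\qquad r\le nu-nD(t\|U)<r+1 .
\]
On this event, $e^{-nH(t)}=m^{-n}e^{nD(t\|U)}\le m^{-n}e^{nu-r}$. The probability in the lemma is thus at most $Cn^{-(m-1)/2}e^{-r}\Sigma$, where
\[
\Sigma=\sum_{x^n:\,t\in\mathcal N}\E\big[m^{-n}e^{nu}\one(\mathcal E_x)\big].
\]
It remains to show that $\Sigma\le Cn^{-(3+M-m)/2}$.

Let $\ell$ be the number of positions with $y_i\le m$. Let $w=w(x^n)$ be the number of those positions at which $x_i\ne y_i$. Since $m^nV_\delta^n\le m^\ell$, we have $\Sigma=0$ unless $\ell\ge nu_0/\ln m$, which we now assume. With $D_b$ the binary relative entropy,
\[
\ln\big(m^nV_\delta^n(x^n|y^n)\big)=\ell\,\Gamma(w/\ell)-\ell D_b(w/\ell\,\|\,\delta).
\]
On $\mathcal E_x$ we have $m^{-n}e^{nu}\le V_\delta^n(x^n|y^n)$, and under $V_\delta^n(\cdot|y^n)$ the count $w$ is binomial with parameters $\ell$ and $\delta$. By Hoeffding's inequality, the sequences with $w/\ell\notin[\delta_0,\delta_2]$ contribute at most $2e^{-cn}$ to $\Sigma$.

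For the other sequences, put
\[
Z(x^n)=\ell\,\Gamma(w/\ell)-nD(t\|U)-r .
\]
On $\mathcal E_x$,
\[
Z-1<\ell\,\Gamma(w/\ell)-nu\le Z,\qquad\ell D_b(w/\ell\,\|\,\delta)\le\ell\,\Gamma(w/\ell)-nu .
\]
So $Z\ge0$ and $e^{nu}\le e^{\ell\Gamma(w/\ell)+1-Z}$. Also, $u$ is confined to an interval of length $1/n$, and Pinsker's inequality gives $|\delta-w/\ell|\le\sqrt{Z/(2\ell)}$. If $M=m$, we use only the restriction on $u$. If $M=m+1$, then $\delta$ and $u$ are independent and we use both restrictions. In either case
\[
\PP(\mathcal E_x)\le C(1+Z)\,n^{-1-(M-m)/2}.
\]

By Stirling's formula, for $w/\ell\in[\delta_0,\delta_2]$ the number of sequences with count $w$ is
\[
\binom\ell w(m-1)^wm^{n-\ell}\le Cn^{-1/2}m^ne^{-\ell\Gamma(w/\ell)}.
\]
Let $X^{(w)}$ be uniform on these sequences, with type $t^{(w)}$, and put $\psi(z)=(1+z)e^{-z}\one(z\ge0)$. Combining the estimates above,
\begin{equation}\label{path}
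\Sigma\le2e^{-cn}+Cn^{-(3+M-m)/2}\ \E\sum_{\delta_0\ell\le w\le\delta_2\ell}\psi\big(Z(X^{(w)})\big)\one(t^{(w)}\in\mathcal N).
\end{equation}

We are free to couple the $X^{(w)}$. Start with $X^{(0)}$ uniform among the sequences with count zero. Visit the $\ell$ positions in random order, and change each to a uniformly chosen different letter of $[m]$. Each $X^{(w)}$ then has the required distribution.

Let $w<w'$ both contribute to the sum in \eqref{path}. Then
\[
\ell\,\Gamma(w/\ell)-\ell\,\Gamma(w'/\ell)\ge s(\delta_2)(w'-w).
\]
Also $n\|t^{(w)}-t^{(w')}\|_1\le2(w'-w)$. The set $\mathcal N$ is convex, so \eqref{eps} gives
\[
n\big|D(t^{(w)}\|U)-D(t^{(w')}\|U)\big|\le s(\delta_2)(w'-w)/2 .
\]
The contributing values of $Z$ are therefore at least $s(\delta_2)/2$ apart. The sum in \eqref{path} is thus bounded by a constant on every path, which proves the lemma.

\section{Proof of Lemma \ref{l:upper}}\label{a:upper}

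We may assume that $p$ has at least two atoms, since otherwise $T=p$. Let
\[
f(x)=\sup_{\lambda\ge0}\,[\ip x{g_\lambda}-\Delta(\lambda)].
\]
By \eqref{env}, $b_n\le\E f(T-p)$. By \eqref{gb},
\begin{equation}\label{flip}
|f(x)-f(x')|\le\sum_j|x_j-x_j'|\ln(1/p_j).
\end{equation}

\emph{Step 1: Gaussian replacement.} We couple $T-p$ with a centered Gaussian vector $\xi$ of the same covariance so that $\E|T_j-p_j-\xi_j|\le C/n$ for all $j$. Put
\[
N_j=nT_j,\qquad n_j=n-\sum_{i<j}N_i,\qquad q_j=p_j\Big/\sum_{i\ge j}p_i .
\]
Given the earlier counts, $N_j$ is binomial with parameters $n_j$ and $q_j$. Generate it by the quantile transform from a new standard normal variable $Z_j$. By \eqref{be1},
\[
\E\Big|N_j-n_jq_j-\sqrt{n_jq_j(1-q_j)}\,Z_j\Big|\le1 .
\]
Since $n_j$ is binomial, $\E|\sqrt{n_j}-\sqrt{\E n_j}|\le(\var n_j/\E n_j)^{1/2}\le1$. Now compare the identity
\[
N_j-np_j=-q_j\sum_{i<j}(N_i-np_i)+(N_j-n_jq_j)
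\]
with the recursive definition
\[
n\xi_j=-q_j\sum_{i<j}n\xi_i+\sqrt{(\E n_j)q_j(1-q_j)}\,Z_j .
\]
In each recursion the last terms are uncorrelated across $j$, and they have the same variances in the two recursions. So $\xi$ has the required covariance. Corresponding last terms differ by at most $2$ in mean absolute value, and induction gives $\E|N_j-np_j-n\xi_j|\le2^j$.

Use this bound in \eqref{flip} when $p_j\ge1/n$. When $p_j<1/n$, use instead $\E|T_j-p_j|+\E|\xi_j|\le2\sqrt{p_j/n}$. Each coordinate contributes at most $C\ln n/n$, so
\begin{equation}\label{gauss}
b_n\le\E f(\xi)+C\ln n/n .
\end{equation}

\emph{Step 2: Reduction to one dimension.} The vector $\xi$ is isotropic in the space $\{x:\sum_jx_j=0\}$ with norm $\|\cdot\|_p$. Write $\xi=r\omega$ with $r=\|\xi\|_p$. Then $\omega$ is uniform on the unit sphere and independent of $r$, and $\E r^2\le J/n$. For every nonconstant vector $v$, the ratio $|\ip\omega v|/\sigma_p(v)$ lies in $[0,1]$ and has the same mean $\mu$. Since $\ip\xi v$ is normal with variance $\sigma_p^2(v)/n$, we have $\mu\,\E r=\sqrt{2/(\pi n)}$.

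Let $h^r$ equal $h$ on $H_r$ and zero elsewhere. Put $\varphi=|\ip\omega{h^r}|/\sigma_p(h^r)$, or $\varphi=0$ if $h^r$ is constant. As $h^r$ depends only on $r$, we have $\E[\varphi\mid r]\le\mu$.

For any $\lambda,\lambda'$, let $v=g_\lambda-g_{\lambda'}$ and $E_r=E_r(\lambda,\lambda')$. By \eqref{line} and \eqref{gb}, $\sigma_p(v-(\lambda-\lambda')h^r)\le E_r$. Hence
\[
\ip\omega v\le\varphi\,\sigma_p\big((\lambda-\lambda')h^r\big)+E_r\le\varphi\,\sigma_p(v)+2E_r .
\]
Using Lemma \ref{l:err}, and then $0\le\varphi\le1$, we obtain
\begin{align*}
f(\xi)+f(-\xi)&=\sup_{\lambda,\lambda'}\big[r\ip\omega{g_\lambda-g_{\lambda'}}-\Delta(\lambda)-\Delta(\lambda')\big]\\
&\le\sup_{\lambda,\lambda'}\Big[\varphi r\,\sigma_p(g_\lambda-g_{\lambda'})-\tfrac12\big(\Delta(\lambda)+\Delta(\lambda')\big)\Big]+C\zeta(r)\\
&\le\varphi\,\mathcal W(r)+C\zeta(r)\ \le\ a\varphi r+(b+C)\zeta(r).
\end{align*}
Since $\zeta$ is increasing, $\zeta(r)\le(r^2+n^{-2})\ln(e+n)$, and so $\E\zeta(r)\le C\ln n/n$. The distribution of $\xi$ is symmetric, so
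\[
2\E f(\xi)\le a\sqrt{\frac2{\pi n}}+C(1+b)\frac{\ln n}n .
\]
Together with \eqref{gauss}, this proves the lemma.

\begin{thebibliography}{99}
\bibitem{zyw} Z.~Zhang, E.-h.~Yang, and V.~K.~Wei, ``The redundancy of source coding with a fidelity criterion---Part one: Known statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, pp.~71--91, 1997.
\bibitem{sw} S.~M.~Sriramu and A.~B.~Wagner, ``Exact redundancy for symmetric rate-distortion,'' 2026.
\bibitem{fan} Y.~Fan, ``Exact redundancy under average and almost-sure distortion constraints,'' arXiv:2611.19729, 2026.
\bibitem{ys} B.~Yu and T.~P.~Speed, ``A rate of convergence result for a universal $D$-semifaithful code,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~813--820, 1993.
\bibitem{iy} D.~Ishii and H.~Yamamoto, ``The redundancy of universal coding with a fidelity criterion,'' \emph{IEICE Trans. Fundamentals}, vol.~E80-A, no.~11, pp.~2225--2231, 1997.
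\bibitem{yz3} E.-h.~Yang and Z.~Zhang, unpublished manuscript on coding at a fixed distortion level with unknown statistics, as reported in \cite{mw}.
\bibitem{mw1} A.~Mahmood and A.~B.~Wagner, ``Lossy compression with universal distortion,'' arXiv:2110.07022, 2021.
\bibitem{merhav} N.~Merhav, ``$D$-semifaithful codes that are universal over both memoryless sources and distortion measures,'' arXiv:2203.03305, 2022; revised in \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~7, pp.~4746--4757, 2023.
\bibitem{mw} A.~Mahmood and A.~B.~Wagner, ``Minimax rate-distortion,'' arXiv:2202.04481, 2022.
\bibitem{yz99} E.-h.~Yang and Z.~Zhang, ``On the redundancy of lossy source coding with abstract alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, pp.~1092--1110, 1999.
\bibitem{tan} V.~Y.~F.~Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.
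\bibitem{shapiro} A.~Shapiro, ``Asymptotic analysis of stochastic programs,'' \emph{Ann. Oper. Res.}, vol.~30, pp.~169--186, 1991.
\bibitem{shev} I.~G.~Shevtsova, ``An improvement of convergence rate estimates in the Lyapunov theorem,'' \emph{Doklady Math.}, vol.~82, no.~3, pp.~862--864, 2010.
\bibitem{gold} L.~Goldstein, ``Bounds on the constant in the mean central limit theorem,'' \emph{Ann. Probab.}, vol.~38, no.~4, pp.~1672--1689, 2010.
\bibitem{gal} R.~G.~Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{sht} Yu.~M.~Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, pp.~175--186, 1987.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.
\end{thebibliography}

\end{document}
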